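\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,enumitem,mathtools,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand\inner[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{font=\normalfont}

\title[Drift-harmonic functions under $C^0$ asymptotics]{Drift-harmonic functions on $C^0$-asymptotic paraboloids: sharp rates and exact asymptotics}
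\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the drift-harmonic functions of polynomial growth on manifolds which approach a paraboloid only in $C^0$. Their growth rates and multiplicities are given by the spectrum of the cross-section in two situations: when $\Delta r=\O(r^{-1})$, with no rate of convergence, and when the rate is $o(r^{-1/4})$, with no control of derivatives. The rate $o(r^{-1/4})$ is optimal. Under a Dini condition, every such function is asymptotic to a power of $r$ times an eigenfunction. These results strengthen a theorem of Law. We also prove that finite dimensionality holds on every steady gradient Ricci soliton, and more generally whenever $\Ric+\nabla^2f\geq0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main results}

Consider the drift Laplacian $\L_f=\Delta-\nabla_{\nabla f}$ on the paraboloid $dr^2+rg_X$, with $f=-r$. Each eigenfunction $-\Delta_{g_X}\phi=\lambda\phi$ of the cross-section gives a drift-harmonic function ($\L_fu=0$) asymptotic to $r^\lambda\phi$. This is the geometry at infinity of the Bryant soliton and of other steady Ricci solitons \cite{brendle,law2}.

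Law \cite[Theorem 1.2]{law} showed that the resulting dimension count survives perturbation, and that solutions asymptotically separate variables. He assumes that $n\geq3$, that
\begin{equation}\label{eq:law}
\big||\nabla r|-1\big|+|\nabla^2r^2-g-dr^2|=\O(r^{-\mu})
\end{equation}
for some $\mu>0$, and that $\nabla^3r^2-\nabla(dr^2)=\O(r^{-1})$. He also requires the rescaled level sets to be bounded in $C^2$, and imposes decay on $f'+1$, $f''$ and $f'''$. The conclusion only involves the $C^0$ limit of the metric, so one would like to know whether $C^0$ convergence is enough. We show that it is not, and find the exact rate at which it becomes enough. We also show that one scalar bound can replace the rate altogether.

Let $(M^n,g)$ be complete and connected, with $n\geq2$. Let $r:M\to[1,\infty)$ be smooth, proper and unbounded, with no critical points outside a compact set. The flow of $\nabla r/|\nabla r|^2$ identifies the far level sets with a closed manifold $\Sigma$, possibly disconnected, and $g=|\nabla r|^{-2}dr^2+g_r$ for metrics $g_r$ on $\Sigma$. Let $f\in C^\infty(M)$ be a function of $r$ outside a compact set. Given a continuous metric $g_X$ on $\Sigma$, put
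\[
\epsilon(\rho)=\rho^{-1}+\sup_{\{r\geq\rho\}}\Big(\big||\nabla r|-1\big|+|r^{-1}g_r-g_X|_{g_X}+|f'+1|\Big).
\]
Let $V_\lambda$ be the $\lambda$-eigenspace of $-\Delta_{g_X}$, and let $N(d)=\sum_{\lambda\leq d}\dim V_\lambda$. Write $\lambda^-$ for the largest eigenvalue below $\lambda$, with $0^-=-\infty$. For $d\geq0$ set
\[
\H_d=\{u:\L_fu=0,\ |u|\leq Cr^d\text{ for some }C\},\qquad \H_d^+=\bigcap_{d'>d}\H_{d'}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $\epsilon(\rho)\to0$, and that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\Delta r=\O(r^{-1})$;
\item $g_X$ is smooth and $\epsilon(\rho)=o(\rho^{-1/4})$.
\end{enumerate}
Let $\delta$ be a nonincreasing function with $\delta\geq\epsilon$ in case \textup{(A)}, and $\delta\geq\epsilon+\rho^{1/2}\epsilon^2$ in case \textup{(B)}. Then:
\begin{enumerate}[label=(\alph*)]
\item $\dim\H_d^+=N(d)$ for all $d\geq0$, and $\H_d=\H_d^+$ if $d$ is not an eigenvalue.
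\item To each nonzero drift-harmonic $u$ of polynomial growth there corresponds an eigenvalue $\lambda$, its \emph{order}, with the following property. Every sequence $\rho_i\to\infty$ has a subsequence along which
\[
\frac{u(t\rho_i,\theta)}{\sup_{\{r\leq\rho_i\}}|u|}\to t^\lambda\phi(\theta)\quad\text{locally uniformly on }(0,\infty)\times\Sigma,
\]
for some nonzero $\phi\in V_\lambda$.
\item If $\int^\infty\delta(\rho)\,\frac{d\rho}{\rho}<\infty$, then $\rho^{-\lambda}u(\rho,\cdot)$ converges uniformly to a nonzero $\phi\in V_\lambda$. Every eigenfunction is such a limit, and $\dim\H_d=N(d)$ for all $d\geq0$.
\item If $\delta(\rho)=\O(\rho^{-\tau})$ with $0<\tau<\lambda-\lambda^-$, then $\norm{\rho^{-\lambda}u(\rho,\cdot)-\phi}_{L^2(\Sigma)}=\O(\rho^{-\tau})$.
\end{enumerate}
\end{theorem}

Law's hypotheses imply (A) with a power rate. In Appendix \ref{sec:law} we recover all four parts of his theorem from \eqref{eq:law} and $f'=-1+\O(r^{-\mu})$ alone. The existence of the limit in (c) and the explicit rate in (d) go beyond his conclusions even in his setting. Theorem \ref{thm:general} extends Theorem \ref{thm:main} to nonradial potentials, and extends (a) and (b) to level sets which converge only up to diffeomorphism.

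The two thresholds in Theorem \ref{thm:main} are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$. Let $g_P$ be a metric on $M$ equal to $dr^2+rg_X$ outside a compact set, where $\Sigma$ is connected and $g_X$ is smooth. Let $\lambda_*$ be the first positive eigenvalue of $-\Delta_{g_X}$.
\begin{enumerate}[label=(\alph*)]
\item For every $\eta>0$ there is a smooth metric $g$, conformal to $g_P$ and with $|g-g_P|_{g_P}\leq\eta r^{-1/4}$, such that for $f=-r$ and some $d<\lambda_*$ we have $\dim\H_d>1=N(d)$.
\item Let $\delta$ be smooth and decrease to $0$, with $\int^\infty\delta(\rho)\,\frac{d\rho}\rho=\infty$. If $g=g_P$ and $f'=-1+\delta(r)$, then $\dim\H_\lambda<N(\lambda)$ for every eigenvalue $\lambda>0$.
\end{enumerate}
\end{theorem}

Thus $o$ cannot be replaced by $\O$ in (B), the bound on $\Delta r$ cannot be omitted from (A), and the Dini condition is optimal in case (A). We do not determine whether the size $\O(r^{-1})$ in (A), or the Dini condition in case (B), can be relaxed.

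Many steady solitons are not paraboloidal. Our last result shows that finite dimensionality holds for all of them.

\begin{theorem}\label{thm:soliton}
Let $(M^n,g)$ be complete and connected, and let $f\in C^\infty(M)$ satisfy $\Ric+\nabla^2f\geq0$. Define $\H_d$ using $r=1+\dist(o,\cdot)$ for a point $o\in M$. Then $\dim\H_d\leq2^n81^d$ for all $d\geq0$.
\end{theorem}

For constant $f$, finite dimensionality is the theorem of Colding and Minicozzi \cite{cm}; see also \cite{li}. Munteanu and Wang \cite{mw} proved it for bounded $f$, which excludes the steady solitons that are not Ricci-flat. Brighton \cite{brighton} showed that $\dim\H_0=1$ for arbitrary $f$. We know of no earlier finiteness result for $d>0$ without a condition on $f$. The bounds in \cite{cm,li,mw} are polynomial in $d$, and we do not claim that ours is sharp.

\subsection{Overview of the proof}

\subsubsection{Blowdowns}
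In the variable $s=\log r$, the equation $\L_fu=0$ is an elliptic regularization, in the sense of Lions, of the backward heat equation on $\Sigma$. Parabolic blowdowns of drift equations were used by Brendle \cite{brendle} and Law \cite{law}. We replace Schauder estimates by one energy estimate for the weak form, followed by De Giorgi's iteration.

\subsubsection{Counting}
An indefinite quadratic form on the level sets is almost monotone along solutions, as in the theory of exponential dichotomies \cite{coppel}. This gives both bounds for the dimension, without frequency functions or induction on eigenvalues. As in \cite{ding,xu,huang,law}, solutions are constructed as limits of Dirichlet problems. Rates come from a blowup argument in the style of \cite{simon}.

\subsubsection{The exponent $1/4$}
Oscillations of size $\epsilon$ in the metric can homogenize to a tilt of size $\epsilon^2$ in the drift. Over a radial distance $r$, this tilt moves points sideways by $\epsilon^2r$, which is negligible against the diameter $\sqrt r$ of a level set exactly when $\epsilon=o(r^{-1/4})$. The idea of producing anisotropy from oscillating scalar coefficients goes back to Marino and Spagnolo \cite{ms}.

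\subsection*{Organization}
In \S\ref{sec:geometry} we state the general form of Theorem \ref{thm:main}. The estimates are in \S\ref{sec:analytic}, and the theorem is proved in \S\ref{sec:count} and \S\ref{sec:asymp}. Theorems \ref{thm:sharp} and \ref{thm:soliton} are proved in \S\ref{sec:sharp} and \S\ref{sec:soliton}. Appendix \ref{sec:law} treats Law's notion of separation of variables.

\section{Geometry of weakly asymptotically paraboloidal manifolds}\label{sec:geometry}

\subsection{Definition and examples}

Let $M,g,r$ be as above, and now let $f\in C^\infty(M)$ be arbitrary. Fix a smooth function $W(\rho)>0$ with $W'/W\to1$. For large $\rho$ define a metric, a measure and a function on $\Sigma$ by
\[
\gamma_\rho=\rho^{-1}|\nabla r|^2g_\rho,\qquad m_\rho=\frac{e^{-f}|\nabla r|}{W(\rho)}\,\dvol_{g_\rho},\qquad \xi=\rho\,\del_\rho\log m_\rho=\rho\Big(\frac{\L_fr}{|\nabla r|^2}-\frac{W'}{W}\Big).
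\]
The last equality is the divergence theorem on flow tubes. A \emph{cross-section} is a pair $(g_X,m)$, where $g_X$ is a continuous metric and $m$ is a measure with positive continuous density. We write $D$ for the differential on $\Sigma$, and $L\geq0$ for the self-adjoint operator on $L^2(m)$ with quadratic form $\int|D\phi|_{g_X}^2dm$. From now on $V_\lambda$ and $N$ refer to $L$, and
\[
\epsilon(\rho)=\rho^{-1}+\sup_{\{r\geq\rho\}}\Big(|\gamma_r-g_X|_{g_X}+\Big|\frac{dm_r}{dm}-1\Big|+\Big|\frac{W'}W-1\Big|\Big).
\]

\begin{definition}\label{def:wap}
We call $(M,g,f,r)$ \textbf{weakly asymptotically paraboloidal} (weakly AP), with cross-section $(g_X,m)$, if one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $\xi$ is bounded, and there are diffeomorphisms $\Phi_\rho$ of $\Sigma$ such that $\Phi_\rho^*(\gamma_{t\rho},m_{t\rho})\to(g_X,m)$ in $C^0$ as $\rho\to\infty$, locally uniformly in $t\in(0,\infty)$.
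\item $(g_X,m)$ is smooth and $\epsilon(\rho)=o(\rho^{-1/4})$.
\end{enumerate}
Whenever $\epsilon\to0$, we take $\Phi_\rho$ to be the identity.
\end{definition}

\begin{theorem}\label{thm:general}
On a weakly AP manifold, Theorem \ref{thm:main}\textup{(a),(b)} hold, with $u(t\rho_i,\Phi_{\rho_i}(\theta))$ in place of $u(t\rho_i,\theta)$. If $\epsilon\to0$, then \textup{(c)} and \textup{(d)} hold too.
\end{theorem}

\begin{example}\label{ex:radial}
If $f=f(r)$, take $W=e^{-f}\rho^{(n-1)/2}$ and $m=\dvol_{g_X}$. Then $m_\rho=|\nabla r|\,\dvol_{g_\rho/\rho}$ and $\xi=r\Delta r/|\nabla r|^2-\frac{n-1}2$. The present $\epsilon$ is bounded by a multiple of the one in the introduction. So Theorem \ref{thm:general} implies Theorem \ref{thm:main}.
\end{example}

\begin{example}
Let $\Ric+\nabla^2f=0$ and $R+|\nabla f|^2=1$, and take $r=-f$, assumed proper. Suppose that $\Ric=\frac1{2r}(g-dr^2)+o(r^{-1})$, and that $\rho^{-1}g_\rho\to g_X$ in $C^0$ up to diffeomorphisms. Then $|\nabla r|\to1$, $\Delta r=R=\O(r^{-1})$, and $\del_\rho g_\rho=2\Ric/|\nabla r|^2=(1+o(1))g_\rho/\rho$. Hence \textup{(A)} holds.
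\end{example}

\subsection{The weak form and conventions}

Set
\[
G(\rho)=\int_\rho^\infty W^{-1},\qquad\kappa=WG,\qquad\nu=\kappa/r,\qquad h=\gamma_r/\kappa .
\]
We use the coordinate $s=\log r$, and a dot denotes $\del_s$. We have $\kappa(\rho)=\int_\rho^\infty\exp(-\int_\rho^tW'/W)\,dt\to1$, $\kappa'=\kappa W'/W-1$, and $\dot\nu=\kappa'-\nu$. So if $\epsilon\to0$, then
\begin{equation}\label{eq:kappa}
|\kappa-1|+|\kappa'|+|\dot\nu|\leq C\epsilon.
\end{equation}

A \emph{slab} is a set $Q=\{a\leq s\leq b\}\cong[a,b]\times\Sigma$, with $b-a$ fixed and $a$ large. Constants may depend on $b-a$ and on fixed cutoff functions, but not on $a$. We pull slabs back by some $\Phi_\rho$ with $\log\rho-a$ bounded, so that $(h,m_r)$ is uniformly close to $(g_X,m)$. Unlabelled integrals over $Q$ are taken against $dm_r\,ds$, and $\norm{\cdot}$ is the $L^2(Q)$ norm.

Since $WG'=-1$, the coarea formula gives
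\begin{equation}\label{eq:B}
\B(w,\psi):=\int\big(\nu\dot w\dot\psi+\inner{Dw}{D\psi}_h-\dot w\psi\big)=\int_Q\inner{\nabla w}{\nabla(G\psi)}\,e^{-f}\dvol_g .
\end{equation}
Thus $u$ is drift-harmonic in $Q$ exactly when $\B(u,\psi)=0$ for all $\psi\in H_0^1(Q)$. For a function $\chi(s)$, the product rule gives
\begin{equation}\label{eq:cutoff}
\B(\chi w,\psi)=\B(w,\chi\psi)+\int\dot\chi\,(\nu w\dot\psi-\nu\dot w\psi-w\psi).
\end{equation}

\section{Analytical machinery for drift-harmonic functions}\label{sec:analytic}

\subsection{Energy estimates}

Let $H=\{w\in H^1(Q):w(b,\cdot)=0\}$ and
\[
\norm w_*=\sup_s\norm{w(s,\cdot)}_{L^2(\Sigma)}+\norm{\nu^{1/2}\dot w}+\norm{Dw}.
\]
Put $\nu_0=e^{-a}$, which is comparable to $\nu$ on $Q$, and $\epsilon_0=\epsilon(e^a)$. Let $\Theta=1$ in case (A), and $\Theta=1+\epsilon_0\nu_0^{-1/2}$ in case (B). Hypothesis (B) implies that $\epsilon_0\Theta\to0$ as $a\to\infty$.

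By \emph{data} we mean a triple $(F,Z,Y)$ in $L^2(Q)$. Its associated functional and its \emph{size} are
\[
\ell(\psi)=\int\big(F\psi+Z\nu\dot\psi+\inner Y{D\psi}_h\big),\qquad\N=\norm F+\norm Z+\Theta\norm Y.
\]
We say that $w$ \emph{has} these data if $\B(w,\psi)=\ell(\psi)$ for all $\psi\in H_0^1(Q)$.

\begin{lemma}\label{lem:energy}
Given data, there is a unique $w\in H$ with $\B(w,\psi)=\ell(\psi)$ for all $\psi\in H$. If $v\in H$ and $\B(v,\psi)\leq\ell(\psi)$ for all nonnegative $\psi\in H$, then $v\leq w$. Moreover $\norm w_*\leq C\N$, and in case \textup{(B)},
\begin{equation}\label{eq:wdot}
\norm{\dot w}\leq C\Big(\norm F+\norm Z+\nu_0^{-1/2}\big(\epsilon_0\norm{Dw}+\norm Y\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from \eqref{eq:B} and the Lax--Milgram lemma. The comparison follows by testing with $(v-w)_+/G$.

To prove \eqref{eq:wdot}, let $y$ solve $\nu\dot y=(1+\dot\nu)(w+y)$ with $y(b)=0$, and put $\psi=(w+y)/\nu\in H$. Then
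\[
\nu\dot\psi-\psi=\dot w,\qquad w=\nu\psi-y,\qquad\dot y=(1+\dot\nu)\psi.
\]
Multiply the first identity by $\psi$ and integrate against $dm\,ds$. The boundary term at $a$ has a good sign and $\dot\nu$ is small, so $\norm\psi\leq C\norm{\dot w}$. Hence also $\norm{\nu\dot\psi}\leq C\norm{\dot w}$. Next, $\B(w,\psi)=\int(\dot w^2+\inner{Dw}{D\psi}_h)$. By \eqref{eq:kappa}, the second term differs by at most $C\epsilon_0\norm{Dw}\norm{D\psi}$ from
\[
\iint(1+\dot\nu)\inner{Dw}{D\psi}_{g_X}dm\,ds=\iint(1+\dot\nu)\nu|D\psi|_{g_X}^2\,dm\,ds+\frac12\int_\Sigma|Dy(a)|_{g_X}^2dm .
\]
Therefore
\[
\norm{\dot w}^2+\nu_0\norm{D\psi}^2\leq C(\norm F+\norm Z)\norm{\dot w}+C(\epsilon_0\norm{Dw}+\norm Y)\norm{D\psi},
\]
which gives \eqref{eq:wdot}.

Now fix $\sigma\in[a,b]$ and let $\vartheta(s)=\min\{1,G(e^\sigma)/G(e^s)\}$. Then $\nu\dot\vartheta=\vartheta$ for $s<\sigma$, and $\vartheta=1$ for $s>\sigma$. Testing with $\vartheta w$ gives, in both cases,
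\begin{equation}\label{eq:test}
\int_{\{s>\sigma\}}\big(\nu\dot w^2+|Dw|_h^2-w\dot w\big)\leq\ell(\vartheta w)\leq C\N\norm w_*.
\end{equation}
In case (A), we have $-\int_{\{s>\sigma\}}w\dot w=\frac12\int_\Sigma w(\sigma)^2dm_{e^\sigma}+\frac12\int_{\{s>\sigma\}}\xi w^2$. Since $\xi$ is bounded, Gr\"onwall's inequality gives $\norm w_*^2\leq C\N\norm w_*$.

In case (B), replacing $m_r$ by $m$ shows that $-\int_{\{s>\sigma\}}w\dot w\geq\frac12\int_\Sigma w(\sigma)^2dm-C\epsilon_0\norm w\norm{\dot w}$. By \eqref{eq:wdot}, $\epsilon_0\norm{\dot w}\leq C\N+C\epsilon_0\Theta\norm w_*$. So \eqref{eq:test} yields $\norm w_*^2\leq C\N\norm w_*+C\epsilon_0\Theta\norm w_*^2$, and the last term is absorbed.
\end{proof}

\begin{lemma}\label{lem:local}
Let $w\in H^1(Q)$ have data of size $\N$, and let $Q'$ be a slab in the interior of $Q$. Then $\norm w_{*,Q'}\leq C(\norm w+\N)$. In case \textup{(B)},
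\[
\epsilon_0\norm{\dot w}_{L^2(Q')}\leq C\epsilon_0\Theta(\norm w+\N)+C\Theta\norm Y.
\]
If $w\in H$, then $Q'$ may include the end $\{s=b\}$.
\end{lemma}

\begin{proof}
Let $\chi_1(s)$ be a cutoff vanishing near $a$, and also near $b$ unless $w\in H$. Put $X=\norm{\chi_1\nu\dot w}$. Testing with $\chi_1^2w$ gives
\[
\nu_0^{-1}X^2+\norm{\chi_1Dw}^2\leq C\nu_0^{-1}X\norm w+C\N(\norm w+X+\norm{\chi_1Dw}),
\]
so $X\leq C(\norm w+\N)$. Take a second cutoff $\chi$, supported in $\{\chi_1=1\}$ and equal to $1$ on $Q'$. By \eqref{eq:cutoff}, $\chi w$ is the solution in Lemma \ref{lem:energy} for the data
\[
\big(\chi F+\dot\chi(\nu Z-\nu\dot w-w),\ \chi Z+\dot\chi w,\ \chi Y\big).
\]
Both estimates now follow from that lemma.
\end{proof}

A smooth function $\zeta$ on $Q$ has data satisfying
\begin{equation}\label{eq:smooth}
|F|+|Z|+\Theta|Y|\leq C\norm\zeta_{C^2},\qquad\text{with }|Y|\leq C\epsilon_0\norm\zeta_{C^2}\text{ in case (B)}.
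\end{equation}
In case (A), take $(-\dot\zeta,\dot\zeta,D\zeta)$. In case (B), first write $\int\inner{D\zeta}{D\psi}_h$ as $\iint(L\zeta)\psi\,dm\,ds$ plus an error of order $\epsilon_0$.

\subsection{From convergence in measure to uniform convergence}

\begin{lemma}\label{lem:degiorgi}
Given $\Lambda,\eta>0$, there is $\eta'>0$ with the following property. Let $u$ be drift-harmonic on $Q$, let $\zeta$ be smooth, and suppose $\sup|u|+\norm\zeta_{C^2}\leq\Lambda$. If $\{|u-\zeta|>\eta\}$ has measure at most $\eta'$, then $|u-\zeta|\leq2\eta$ on a given interior slab $Q'$.
\end{lemma}

\begin{proof}
Let $w=u-\zeta$, which has data satisfying \eqref{eq:smooth}. Choose slabs $Q_j$ decreasing from $Q$ to $Q'$, and cutoffs $\chi_j(s)$ compactly supported in the interior of $Q_j$, equal to $1$ on $Q_{j+1}$, with $|\dot\chi_j|\leq C2^j$. Put $k_j=(2-2^{-j})\eta$ and $A_j=Q_j\cap\{w>k_j\}$. Write $v=(w-k_j)_+$ and $\chi=\chi_j$. For $0\leq\psi\in H$, \eqref{eq:cutoff} gives
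\[
\B(\chi^2v^2,\psi)=\ell(2\chi^2v\psi)-2\int\chi^2\psi\,(\nu\dot v^2+|Dv|_h^2)+\int2\chi\dot\chi\,(\nu v^2\dot\psi-2\nu v\dot v\psi-v^2\psi).
\]
Expand the first term. The three terms $2\chi^2\nu Z\dot v\psi$, $2\chi^2\inner Y{Dv}_h\psi$ and $-4\nu\chi\dot\chi v\dot v\psi$ are controlled by the negative integral, using Cauchy's inequality. It follows that $\B(\chi^2v^2,\psi)\leq\tilde\ell(\psi)$, where $\tilde\ell$ comes from data with
\[
|\tilde F|+|\tilde Z|+\Theta|\tilde Y|\leq C4^j\mathbf 1_{A_j}.
\]
By Lemma \ref{lem:energy}, $\chi^2v^2\leq\tilde w$ for some $\tilde w$ with $\norm{\tilde w}_*\leq C4^j|A_j|^{1/2}$. The parabolic Sobolev inequality gives $\norm{\tilde w}_{L^{2p}(Q)}\leq C\norm{\tilde w}_*$ for some $p=p(n)>1$. Since $\chi v\geq2^{-j-1}\eta$ on $A_{j+1}$, we obtain
\[
|A_{j+1}|\leq(C16^j\eta^{-2})^{2p}|A_j|^p.
\]
So $|A_j|\to0$ if $|A_0|$ is small enough, and then $w\leq2\eta$ on $Q'$. The same argument applies to $-w$.
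\end{proof}

\subsection{Blowdowns}

Call $v(s,\theta)$ \emph{caloric} if $v(s)=e^{-(t-s)L}v(t)$ whenever $s<t$. By the De Giorgi--Nash theorem, caloric functions and eigenfunctions of $L$ are continuous, and $e^{-L}$ is bounded from $L^2$ to $L^\infty$.

\begin{proposition}\label{prop:blowdown}
Let $s_i\to\infty$, and let $u_i$ be drift-harmonic on $\{s_i+a<s<s_i+b\}$. Regard $u_i$ as a function on $(a,b)\times\Sigma$, by translating in $s$ and pulling back by $\Phi_{e^{s_i}}$.
\begin{enumerate}[label=(\alph*)]
\item If the $u_i$ are bounded in $L^2$, then a subsequence converges in $L^2_{\mathrm{loc}}$ to a caloric function $v$.
\item If the $u_i$ are uniformly bounded, then this convergence is locally uniform.
\item Suppose that $u_i$ solves the Dirichlet problem on the whole region $\{s\leq s_i+b\}$, with a fixed boundary value $\zeta\in C^0(\Sigma)$. Then $v(s)=e^{-(b-s)L}\zeta$.
\end{enumerate}
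\end{proposition}

\begin{proof}
We omit the index $i$ and work on interior slabs. By Lemma \ref{lem:local}, $\norm u_*\leq C$, and $\epsilon_0\norm{\dot u}\to0$ in case (B). Fix $\phi\in V_\lambda$ and set
\[
z(s)=\int_\Sigma\nu\dot u\phi\,dm_r,\qquad p(s)=\int_\Sigma\inner{Du}{D\phi}_h\,dm_r .
\]
Testing with products $\chi(s)\phi$ gives $\dot z+z/\nu=p$. Here $p$ is bounded in $L^2(ds)$ and $z\to0$ in $L^2(ds)$. Also $\frac d{ds}z^2\leq\frac12\nu p^2$. Hence $z\to0$ uniformly, away from the left endpoint. Define
\begin{alignat*}{3}
c&=\int_\Sigma u\phi\,dm_r,&\qquad e&=\int_\Sigma\xi u\phi\,dm_r&&\text{in case (A)},\\
c&=\int_\Sigma u\phi\,dm,&e&=\int_\Sigma\dot u\phi\,(dm-dm_r)\qquad&&\text{in case (B)}.
\end{alignat*}
Then $\dot c=z/\nu+e$, so
\begin{equation}\label{eq:mode}
\frac d{ds}(c+z)=p+e .
\end{equation}
The right side is bounded in $L^2(ds)$, so $c$ converges uniformly along a subsequence. We may arrange this for every member of an eigenbasis. The part of $u$ with eigenvalues above $\Lambda$ has norm at most $C\Lambda^{-1/2}\norm{Du}$. Thus $u$ converges strongly in $L^2$ to some $v$, and $p\rightharpoonup\lambda\int_\Sigma v\phi\,dm$.

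In case (B), $e\to0$ in $L^2(ds)$. In case (A), the functions $\xi\,dm_r/dm=\del_s(dm_r/dm)$ are bounded and tend to zero as distributions, while $u$ converges strongly. So $e\rightharpoonup0$ in this case too. The limit of \eqref{eq:mode} is $\dot c=\lambda c$, which proves (a).

For (b), approximate $v$ uniformly by smooth functions on an interior slab, and apply Lemma \ref{lem:degiorgi}.

For (c), the maximum principle lets us assume that $\zeta$ is smooth. Apply Lemma \ref{lem:local} to $u-\zeta\in H$, using \eqref{eq:smooth}. The bounds at the start of the proof then hold up to $s=b$. So $c$ converges uniformly up to $s=b$, where its limit is $\int_\Sigma\zeta\phi\,dm$.
\end{proof}

\section{Dimension and growth: proof of Theorem \ref{thm:general}(a),(b)}\label{sec:count}

\subsection{An almost monotone quadratic form}

Fix $d>0$ which is not an eigenvalue. For $x\in L^2(m)$ put
\[
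J(x)=\frac1{1+d}\int_\Sigma x^2dm-\int_\Sigma x\,(1+L)^{-1}x\,dm .
\]
For large integers $k$, define $J_k$ in the same way from the pair $(h,m_r)$ on $\{s=k\}$. We write $J_k(u)$ for its value on the restriction of $u$. By the min-max principle, $J_k$ has exactly $N(d)$ negative directions when $k$ is large. The last integral above equals $\sup_y\int(2xy-y^2-|Dy|^2)\,dm$. Therefore $J_k$ converges to $J$ along uniformly convergent blowdowns. Set
\[
S_k=\sup_{\{s\leq k\}}|u|,\qquad\alpha_k=e^{-2dk}J_k(u),\qquad\beta_k=e^{-2dk}S_k^2 .
\]
By the maximum principle, $S_k$ is attained on $\{s=k\}$. Clearly $|\alpha_k|\leq C\beta_k$.

\begin{lemma}\label{lem:lyapunov}
There is $c>0$ with the following property. For each $\eta\in(0,c)$, all sufficiently large $j$, all $K\geq j$, and all drift-harmonic $u$ on $\{s<K+2\}$ which are continuous up to the boundary,
\begin{equation}\label{eq:sum}
c\sum_{k=j}^K\beta_k\leq\alpha_{K+1}-\alpha_j+\eta(\beta_{K+1}+\beta_{K+2}).
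\end{equation}
\end{lemma}

\begin{proof}
Let $x_\lambda$ be the component of $x$ in $V_\lambda$. Then
\[
J(x)-e^{2d}J(e^{-L}x)=\sum_\lambda\Big(\frac1{1+d}-\frac1{1+\lambda}\Big)\big(1-e^{2(d-\lambda)}\big)\int_\Sigma x_\lambda^2\,dm .
\]
Both factors have the sign of $\lambda-d$ and are bounded away from zero. So the sum is at least $2ce^{2d}\sup|e^{-L}x|^2$ for some $c>0$. We claim that for large $k$,
\[
\alpha_{k+1}-\alpha_k\geq2c\beta_k-\eta\beta_{k+2}.
\]
If not, take counterexamples with $k\to\infty$, normalized by $S_{k+2}=1$, and translate by $k$. Proposition \ref{prop:blowdown} gives a caloric limit $v$. The function $x=v(1)$ has $e^{-L}x=v(0)$ and violates the preceding bound. This proves the claim, and summing it gives \eqref{eq:sum}.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of \textup{(a)}]
Let $u\in\H_{d'}$ with $d'<d$. Letting $K\to\infty$ in \eqref{eq:sum} gives, for all large $j$,
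\begin{equation}\label{eq:upper}
c\sum_{k\geq j}\beta_k\leq-\alpha_j\leq C\beta_j .
\end{equation}
So $J_j$ is negative definite on $\H_{d'}$, and $\dim\H_{d'}\leq N(d)$.

For the lower bound, let $V=\bigoplus_{\lambda<d}V_\lambda$. Let $E_K$ be the $N(d)$-dimensional space of drift-harmonic functions on $\{s\leq K+2\}$ with boundary values $\zeta\circ\Phi_{e^{K+2}}^{-1}$, where $\zeta\in V$. Apply Proposition \ref{prop:blowdown}(c) to a basis of $V$. As $K\to\infty$, it gives
\[
J_{K+1}(u)\to J(e^{-L}\zeta)\leq-c'\sup|\zeta|^2
\]
uniformly on the unit sphere of $V$, where $c'>0$. Also $S_{K+1}\leq S_{K+2}=\sup|\zeta|$. So we can fix $\eta$ such that $\alpha_{K+1}+\eta(\beta_{K+1}+\beta_{K+2})<0$ for all large $K$ and all nonzero $u\in E_K$. Fix $j$ as in Lemma \ref{lem:lyapunov}. For these $u$ we get
\[
c\sum_{k=j}^K\beta_k<-\alpha_j\leq C\int_{\{s=j\}}u^2\,dm_r .
\]
The right side is therefore a positive definite form on $E_K$. Choose an orthonormal basis for it. The basis elements satisfy $S_k\leq Ce^{dk}$ for $j\leq k\leq K$, with $C$ independent of $K$. By interior elliptic estimates, they subconverge as $K\to\infty$ to $N(d)$ elements of $\H_d$ which are orthonormal on $\{s=j\}$. Hence $\dim\H_d\geq N(d)$.

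Varying $d$ between two consecutive eigenvalues shows that $\H_d$ is independent of $d$ in that interval, with dimension $N(d)$. This proves (a).
\end{proof}

\subsection{The order of a solution}

\begin{proof}[Proof of \textup{(b)}]
Let $\lambda$ be the least eigenvalue with $u\in\H_\lambda^+$. For $d$ slightly larger than $\lambda$, \eqref{eq:upper} gives
\begin{equation}\label{eq:doubling}
S_k\leq Ce^{d(k-j)}S_j\qquad\text{for all large }j\text{ and all }k\geq j .
\end{equation}
Suppose $\lambda>0$. Apply \eqref{eq:sum} with an exponent $d'\in(\lambda^-,\lambda)$ in place of $d$, and with $j$ fixed. By \eqref{eq:doubling}, we get $\sum_{k=j}^K\beta_k\leq C\beta_K+C'$. The left side tends to infinity, since $u\notin\H_{d'}$ by (a). So for large $K$ it is at most $2C\beta_K$, and
\begin{equation}\label{eq:lower}
S_k\leq Ce^{-d'(K-k)}S_K\qquad\text{for }j\leq k\leq K .
\end{equation}
By \eqref{eq:doubling} and Proposition \ref{prop:blowdown}, the rescalings in (b) subconverge locally uniformly to a caloric function $v$ on $\R\times\Sigma$, with $\sup|v(0)|=1$. Its component in $V_{\lambda'}$ has the form $e^{\lambda's}\phi_{\lambda'}$. Letting $s\to\infty$, \eqref{eq:doubling} excludes $\lambda'>\lambda$. Letting $s\to-\infty$, \eqref{eq:lower} excludes $\lambda'<\lambda$.
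\end{proof}

\section{Asymptotic control: proof of Theorem \ref{thm:general}(c),(d)}\label{sec:asymp}

In this section $\epsilon\to0$. We may assume that $\delta\to0$.

\subsection{Approximate solutions}

\begin{lemma}\label{lem:approx}
For $\phi\in V_\lambda$, the function $\zeta=e^{\lambda s}\phi$ has data of size at most $C\delta(e^a)e^{\lambda a}\norm\phi_{L^2(\Sigma)}$ on the slab $Q$.
\end{lemma}

\begin{proof}
Replacing $(h,m_r)$ by $(g_X,m)$ in $\B(\zeta,\psi)$ produces data bounded pointwise by $C\epsilon_0(|\zeta|+|D\zeta|)$. After this replacement, the last two terms of $\B$ cancel because $L\zeta=\dot\zeta$. The first term equals $-\iint\del_s(\nu\dot\zeta)\psi\,dm\,ds$, and $|\del_s(\nu\dot\zeta)|\leq C\epsilon_0|\zeta|$ by \eqref{eq:kappa}. Finally, $\epsilon_0\Theta\leq\delta(e^a)$.
\end{proof}

\subsection{Distance to the separated solutions}

Let $u$ have order $\lambda$. For large integers $k$, let $\phi_k\in V_\lambda$ minimize
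\[
T_k=\norm{u-e^{\lambda s}\phi_k}_{L^2([k,k+2]\times\Sigma,\ dm\,ds)}.
\]
Write $|\phi_k|$ for the $L^2(m)$ norm, and put $q_k=T_k/(e^{\lambda k}|\phi_k|)$. By (b), $e^{\lambda k}|\phi_k|$ is comparable to $S_k$, and $q_k\to0$. Comparing consecutive approximations where their slabs overlap gives, for $k$ at least some $k_0$,
\begin{equation}\label{eq:step}
|\phi_{k+1}-\phi_k|\leq C(q_k+q_{k+1})|\phi_k| .
\end{equation}
Fix $0<\tau<\lambda-\lambda^-$, and define
\[
\omega_k=\max_{k_0\leq j\leq k}e^{-\tau(k-j)}\delta(e^j).
\]
Then $\delta(e^k)\leq\omega_k$, and $\omega_j\leq e^{\tau(k-j)_+}\omega_k$ for all $j,k\geq k_0$.

\begin{proposition}\label{prop:rate}
There is $C$ such that $q_k\leq C\omega_k$ for all $k\geq k_0$.
\end{proposition}

\begin{proof}
Suppose that $q_k/\omega_k$ is unbounded. Given $k$, replace it by an index maximizing $j\mapsto e^{-\tau(k-j)_+}q_j$. Such an index exists because $q_j\to0$, and the replacement does not decrease $q_k/\omega_k$. We obtain a sequence $k\to\infty$ along which
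\[
q_k/\omega_k\to\infty,\qquad q_j\leq e^{\tau(k-j)_+}q_k\quad\text{for all }j\geq k_0 .
\]
Let $w_k=(u-e^{\lambda s}\phi_k)/T_k$, translated by $k$ in $s$. By \eqref{eq:step} and $q_j\to0$, for every $\eta>0$ we have $|\phi_j|\leq C_\eta e^{\eta|j-k|}|\phi_k|$. Summing \eqref{eq:step} and renaming $\eta$, we find for $i\geq k_0-k$ that
\begin{equation}\label{eq:growth}
\norm{w_k}_{L^2([i,i+2]\times\Sigma)}\leq C_\eta\,e^{\lambda i+\tau(-i)_++\eta|i|}.
\end{equation}
On any fixed slab, Lemma \ref{lem:approx} shows that $w_k$ has data of size $\O(\omega_k/q_k)=o(1)$. Subtract the solution given by Lemma \ref{lem:energy} for these data, which tends to zero in $L^2$. The difference is drift-harmonic, so Proposition \ref{prop:blowdown}(a) applies to it. Hence $w_k$ subconverges in $L^2_{\mathrm{loc}}(\R\times\Sigma)$ to a caloric function $v$.

Since $\tau<\lambda-\lambda^-$, the bound \eqref{eq:growth} forces $v\in e^{\lambda s}V_\lambda$. But on $[0,2]\times\Sigma$, the function $v$ has norm one and is orthogonal to $e^{\lambda s}V_\lambda$. This is a contradiction.
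\end{proof}

\begin{proof}[Proof of \textup{(c)} and \textup{(d)}]
The Dini condition gives $\sum\delta(e^k)<\infty$, hence $\sum\omega_k<\infty$ and $\sum q_k<\infty$. By \eqref{eq:step}, $\phi_k$ converges to a \emph{nonzero} $\phi\in V_\lambda$. In particular $S_k$ is comparable to $e^{\lambda k}$. By (b), the functions $\rho^{-\lambda}u(t\rho,\theta)$ are precompact for locally uniform convergence as $\rho\to\infty$. Their only possible limit is $t^\lambda\phi$, so $\rho^{-\lambda}u(\rho,\cdot)\to\phi$ uniformly.

It follows that $\H_\lambda^+=\H_\lambda$. The linear map $\H_\lambda\to V_\lambda$, $u\mapsto\lim\rho^{-\lambda}u(\rho,\cdot)$, has as kernel the functions of lower order, together with $0$. By (a), it is onto. This proves (c).

If $\delta=\O(\rho^{-\tau})$, then $\omega_k=\O(e^{-\tau k})$, and so $|\phi_k-\phi|=\O(e^{-\tau k})$. Thus $u-e^{\lambda s}\phi$ has $L^2$ norm $\O(e^{(\lambda-\tau)a})$ on each slab. Lemmas \ref{lem:local} and \ref{lem:approx} improve this to
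\begin{equation}\label{eq:rate}
\norm{u-e^{\lambda s}\phi}_*\leq Ce^{(\lambda-\tau)a},
\end{equation}
which contains (d).
\end{proof}

\section{Construction of counterexamples: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Failure at the rate $r^{-1/4}$}

In this subsection, gradients and divergences refer to $g_P$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
\textbf{Step 1: an anisotropic model.}
Let $\phi$ be a unit eigenfunction for $\lambda_*$, and let $\varphi=-t\phi^2$. Consider the Rayleigh quotient, for the measure $e^{-\varphi}\dvol_{g_X}$, of $\phi$ minus its weighted mean. Its derivative at $t=0$ is
\[
\int_\Sigma\phi^2(|D\phi|^2-\lambda_*\phi^2)=-2\int_\Sigma\phi^2|D\phi|^2<0 .
\]
So for small $t>0$, the cross-section $(g_X,e^{-\varphi}\dvol_{g_X})$ has an eigenvalue $\lambda'\in(0,\lambda_*)$. Put $q=\max|D\varphi|$, and for large $r$ define
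\[
\tilde r=r+\varphi,\qquad\Psi=2q\sqrt r+\varphi,\qquad c=\frac{|\nabla\Psi|^2}{\inner{\nabla\Psi}{\nabla\tilde r}}=\frac{q^2+|D\varphi|^2}{q\sqrt r+|D\varphi|^2}\leq\frac{2q}{\sqrt r}.
\]
Fix a large $R$. Choose a smooth function $b$ which vanishes on $\{r\leq R\}$, equals $\sqrt{2c-c^2}$ on $\{r\geq R+1\}$, and satisfies $0\leq b\leq2\sqrt q\,r^{-1/4}$. Let
\[
A=I-\big(1-\sqrt{1-b^2}\big)\frac{\nabla\Psi\otimes\nabla\Psi}{|\nabla\Psi|^2}.
\]
The form $\int\inner{A\nabla u}{\nabla u}e^r\dvol_{g_P}$ is the weighted Dirichlet energy of a smooth metric and a smooth potential. For large $r$, the gradient of $\tilde r$ in that metric is
\[
A\nabla\tilde r=\nabla\tilde r-\nabla\Psi=(1-qr^{-1/2})\,\del_r .
\]
So its flow preserves $\theta$. Use $\tilde r$ as the radial function, with $W=e^\rho\rho^{(n-1)/2}$. Then $\gamma_\rho\to g_X$, and
\[
m_\rho=(1-qr^{-1/2})(r/\rho)^{\frac{n-1}2}e^{-\varphi}\dvol_{g_X},\qquad\text{where }r=\rho-\varphi .
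\]
Hence $\xi$ is bounded, and Definition \ref{def:wap}(A) holds with cross-section $(g_X,e^{-\varphi}\dvol_{g_X})$. Fix $d\in(\lambda',\lambda_*)$. Theorem \ref{thm:general} gives an unbounded solution $v_0=\O(r^d)$ of $\div(e^rA\nabla v_0)=0$.

\smallskip\noindent\textbf{Step 2: laminating one annulus.}
Let $A_0=A$ and $K_j=\{R+j\leq r\leq R+j+1\}$. Suppose that $A_j$ equals $A$ on $\{r>R+j\}$, and that $v_j$ is a weak solution of $\div(e^rA_j\nabla v_j)=0$. Let $A^{(i)}$ equal $A_j$ outside $K_j$, and put
\[
A^{(i)}=\big(1+\chi_i\,b\cos(i\Psi)\big)I\quad\text{on }K_j .
\]
Here $\chi_i$ are smooth cutoffs with compact support in the interior of $K_j$, eventually equal to $1$ on each compact subset of that interior.

The function $1+b\cos(\cdot)$ has mean $1$ and harmonic mean $\sqrt{1-b^2}$. The homogenized tensor of a laminate is the harmonic mean across the layers and the mean along them, and homogenization is local \cite{blp,mt}. So $A^{(i)}$ $H$-converges to $A_j$. In particular, every weak $H^1_{\mathrm{loc}}$ limit of solutions for $A^{(i)}$ is a solution for $A_j$.

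Let $\mathcal D$ be the completion of $C_c^\infty(M)$ for the norm $(\int|\nabla w|^2e^r)^{1/2}$. It embeds in $H^1_{\mathrm{loc}}$, because the weighted end is nonparabolic. Let $w_i\in\mathcal D$ solve
\[
\int\inner{A^{(i)}\nabla w_i}{\nabla\psi}e^r=\int_{K_j}\inner{(A_j-A^{(i)})\nabla v_j}{\nabla\psi}e^r\quad\text{for all }\psi\in\mathcal D .
\]
Then $v_j+w_i$ is a solution for $A^{(i)}$, and the $w_i$ are bounded in $\mathcal D$. Any weak limit of $w_i$ is a solution for $A_j$ lying in $\mathcal D$, so it is zero. The De Giorgi--Nash estimate for $v_j+w_i$ then gives $w_i\to0$ uniformly on $K_j$. Testing with $(\pm w_i-\max_{K_j}|w_i|)_+$ shows that $\sup_M|w_i|=\max_{K_j}|w_i|$. So we can choose $i$ with $\sup_M|w_i|\leq2^{-j}$. Set $A_{j+1}=A^{(i)}$ and $v_{j+1}=v_j+w_i$.

\smallskip\noindent\textbf{Step 3: passing to the limit.}
On each compact set, $A_j$ is eventually equal to $\sigma I$, for a smooth function $\sigma$ with $|\sigma-1|\leq b$. The $v_j$ converge uniformly to a solution $u$ of $\div(e^r\sigma\nabla u)=0$ with $|u-v_0|\leq2$. This equation is $\L_fu=0$ for $g=\sigma^{2/(n-2)}g_P$ and $f=-r$. Thus $u\in\H_d$ is nonconstant. Finally $|g-g_P|_{g_P}\leq C\sqrt q\,r^{-1/4}$, and $q\to0$ as $t\to0$.
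\end{proof}

\subsection{Failure without the Dini condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
Hypothesis (A) holds. By Theorem \ref{thm:main}(a), it suffices to show that no $u$ of order $\lambda>0$ lies in $\H_\lambda$. By Theorem \ref{thm:main}(b), $P(r)=\int_\Sigma u\phi\,\dvol_{g_X}$ is unbounded for some $\phi\in V_\lambda$. So $PP'>0$ at some large $r_0$. Separating variables shows that $y=rP'/P$ satisfies
\[
y'=\lambda-(1-\delta)y-\frac1r\Big(\frac{n-3}2y+y^2\Big).
\]
Hence $y>0$ on $[r_0,\infty)$. Let $\underline y=\lambda(1+\delta)-K/r$, where $K$ is large enough that $\underline y(r_0)\leq0$. At any point where $y=\underline y$, we have $0<y\leq2\lambda$. There, for large $K$,
\[
y'\geq\frac{K/2-C}r>\frac K{r^2}\geq\underline y' .
\]
So $y\geq\underline y$ throughout. Integrating gives $r^{-\lambda}|P(r)|\geq C^{-1}\exp(\lambda\int_{r_0}^r\delta(\rho)\,\frac{d\rho}\rho)\to\infty$.
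\end{proof}

\section{Steady solitons without asymptotics: proof of Theorem \ref{thm:soliton}}\label{sec:soliton}

Assume that $\Ric+\nabla^2f\geq0$. Let $P_t$ be the heat semigroup of $\L_f$, and let $p_t$ be its kernel measure based at $o$. We use Wang's Harnack inequality \cite{wang}: for $u\geq0$,
\begin{equation}\label{eq:wang}
(P_tu(x))^2\leq P_t(u^2)(y)\,e^{\dist(x,y)^2/2t}.
\end{equation}
Inequalities of this type have also recently been applied to harmonic functions on graphs \cite{dlz}. We combine \eqref{eq:wang} with a version of Bamler's concentration estimate \cite{bamler}, and with a determinant argument as in \cite{cm,li}. Differential inequalities for distance functions are meant in the sense of distributions; this is justified by local semiconcavity of $\dist^2$.

\begin{lemma}\label{lem:moments}
If $u\in\H_d$, then $P_tu=u$, and $\int u^2dp_t\leq Ct^{2d}$ for $t\geq1$.
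\end{lemma}

\begin{proof}
Let $\varrho=(1+\dist(o,\cdot)^2)^{1/2}$. The weighted mean curvature of geodesic spheres is nonincreasing along rays \cite{ww}, so $\L_f\varrho\leq C$. For $l\geq2$ and $C_l=C+l$, the function $(\varrho+C_l(t-t'))^l$ is therefore a supersolution of $\del_{t'}+\L_f$ on $0\leq t'\leq t$. Let $X$ be the $\L_f$-diffusion started at $x$, and let $T$ be its exit time from any bounded domain. Then $\mathbb E\,\varrho(X_{t\wedge T})^l\leq(\varrho(x)+C_lt)^l$. So $X$ does not explode, and the variables $u(X_{t\wedge T})$ are uniformly integrable. Both claims follow by exhausting $M$.
\end{proof}

\begin{lemma}\label{lem:concentration}
For all $t>0$, we have $\iint e^{\dist(x,y)^2/16t}\,dp_t(x)\,dp_t(y)\leq2^n$.
\end{lemma}

\begin{proof}
Write $\varrho=\dist(x,y)$, and let $\L=\L_f^x+\L_f^y$ on $M\times M$. Take a unit speed minimizing geodesic from $x$ to $y$, with parameter $l$. Apply the second variation formula to parallel normal fields multiplied by $\cos(\pi l/2\varrho)$ and by $\sin(\pi l/2\varrho)$. Adding the results and the two drift terms gives
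\[
\L\varrho\leq\frac{(n-1)\pi^2}{4\varrho}-\int_0^\varrho(\Ric+\nabla^2f)(\del_l,\del_l)\,dl\leq\frac{(n-1)\pi^2}{4\varrho}.
\]
Since $|\nabla\varrho|^2=2$ on the product, $\L\varrho^2\leq\frac12(n-1)\pi^2+4\leq8n$. It follows that
\[
(\del_{t'}+\L)\Big((t+t')^{-n}e^{\varrho^2/8(t+t')}\Big)\leq0 .
\]
This function is positive, so its integral against $p_{t'}\otimes p_{t'}$ at $t'=t$ is at most its value $t^{-n}$ at $(o,o)$ and $t'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
Let $E\subset\H_d$ have finite dimension $k\geq1$, and let $u\in E$. Apply \eqref{eq:wang} to $|u|$ at time $8t$, and use $|u|\leq P_{8t}|u|$. Divide by the exponential and integrate against $dp_t(y)$. By Jensen's inequality,
\[
u(x)^2\leq\int e^{\dist(x,y)^2/16t}\,dp_t(y)\cdot\int u^2\,dp_{9t}.
\]
Let $u_1,\dots,u_k$ be an $L^2(p_{9t})$-orthonormal basis of $E$. Then $\sum u_i(x)^2$ is the maximum of $u(x)^2$ over unit vectors $u\in E$. So Lemma \ref{lem:concentration} gives $\sum_i\int u_i^2\,dp_t\leq2^n$.

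Let $\Gamma(t)>0$ be the Gram determinant in $L^2(p_t)$ of a fixed basis of $E$. The arithmetic--geometric mean inequality gives $\Gamma(9t)\geq(k/2^n)^k\,\Gamma(t)$. On the other hand, $\Gamma(t)\leq Ct^{2dk}$ for $t\geq1$, by Lemma \ref{lem:moments}. Taking $t=9^j$ and $j\to\infty$, we conclude that $k/2^n\leq81^d$.
\end{proof}

\appendix
\section{Recovering asymptotic separation of variables}\label{sec:law}

\begin{proposition}
Suppose that \eqref{eq:law} holds and that $f=f(r)$ satisfies $f'=-1+\O(r^{-\mu})$, where $0<\mu\leq1$. Then all conclusions of \cite[Theorem 1.2]{law} hold for $d\geq0$.
\end{proposition}

\begin{proof}
We use the notation of Example \ref{ex:radial}. We have $\del_\rho g_\rho=2\nabla^2r/|\nabla r|^2$ and $\del_\rho|\nabla r|^2=2\nabla^2r(\nabla r,\nabla r)/|\nabla r|^2$. So \eqref{eq:law} gives $|\dot\gamma|_\gamma+|\xi|=\O(r^{-\mu})$. Hence $\gamma_\rho$ converges, and (A) holds with $\epsilon=\O(\rho^{-\mu})$. Theorem \ref{thm:main}(c) gives the exact growth rates and the dimension formula. By Theorem \ref{thm:main}(d), solutions whose limits form an orthonormal eigenbasis are asymptotically orthogonal at a power rate.

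It remains to prove separation of variables. In our notation, Law's condition is
\begin{equation}\label{eq:sep}
\int_{s_1}^{s_2}\min_{c\in\R}\int_\Sigma(\dot u-cu)^2\,dm_r\,ds\leq Ce^{-2\tau s_1}\int_{\{s=s_2\}}u^2\,dm_r .
\end{equation}
Let $u$ have order $\lambda$ and limit $\phi$, and take $0<\tau<\min\{\mu,\lambda-\lambda^-\}$. Put $\zeta=e^{\lambda s}\phi$ and $w=u-\zeta$. On a slab $Q$, write $E=e^{(\lambda-\tau)a}$, so that $\norm w_*\leq CE$ by \eqref{eq:rate}. Test with $\psi=\chi^2\dot w/\kappa$, where $\chi(s)$ is a compactly supported cutoff. Then
\[
\B(w,\psi)=\int\big(\nu\dot w\dot\psi+\chi^2\inner{Dw}{D\dot w}_\gamma-\chi^2\dot w^2/\kappa\big).
\]
Integrate the terms containing $\dot w\ddot w$ and $\inner{Dw}{D\dot w}_\gamma$ by parts in $s$. Since $\dot\gamma$ and $\xi$ are bounded and $\nu\dot\kappa=\O(\epsilon)$, we obtain $\B(w,\psi)\leq-\frac12\norm{\chi\dot w}^2+CE^2$.

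In $\B(\zeta,\psi)$, the first term is $\O(E\norm{\chi\dot w})$ after integrating by parts in $s$. In the second term, write $\inner\cdot\cdot_\gamma\,dm_r=\inner\cdot\cdot_{g_X}dm+\mathcal E$, where $\mathcal E$ and $\dot{\mathcal E}$ are $\O(r^{-\mu})$. The $g_X$ part cancels the third term, up to $\O(E\norm{\chi\dot w})$. The $\mathcal E$ part is $\O(E^2)$ after integrating by parts in $s$.

Since $\B(w,\psi)+\B(\zeta,\psi)=0$, it follows that $\norm{\chi\dot w}\leq CE$. Hence $\norm{\chi(\dot u-\lambda u)}\leq CE$. The integral on the right of \eqref{eq:sep} is comparable to $e^{2\lambda s_2}$. So taking $c=\lambda$ and summing over slabs proves \eqref{eq:sep}.
\end{proof}

\end{document}
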